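\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}

\title[A short proof of the Delaunay classification]{A short proof of the classification of fractional singular Yamabe metrics on a twice-punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B33, 45G10, 53C21}
\keywords{fractional Yamabe problem, Delaunay metrics, singular solutions, Riesz kernel, Cauchy uniqueness}

\begin{document}

\begin{abstract}
Andrade, DelaTorre, do \'O, Ratzkin and Wei showed that, for orders $s<1$ close to one, the Delaunay metrics are the only complete, conformally flat metrics of constant positive fractional $Q$-curvature on a twice-punctured sphere. We give a short, direct proof. Starting from the known radial symmetry and blow-up rate, it uses the power series of the spherical mean of the Riesz kernel and Gronwall's inequality. No compactness argument is needed, and the range of $s$ is explicit.
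\end{abstract}

\maketitle

\section{Introduction}

The solutions of a conformally invariant equation on a twice-punctured sphere are the models for its isolated singularities, so one wants a complete list of them. For scalar curvature the list is classical. The solutions are radial \cite{CGS}, and they come from the periodic orbits of a second order ODE \cite{Fowler}. For fractional curvature the solutions are still radial, but the reduced equation is nonlocal.

Let $n\geqslant3$ and $s\in(0,1)$, and write
\[
a=\frac{n-2s}{2},\qquad b=\frac{n+2s}{2},\qquad p=\frac ba,\qquad c_{n,s}=2^{2s}\,\frac{\Gamma(b/2)^2}{\Gamma(a/2)^2}.
\]
With the punctures placed at $0$ and $\infty$, the equation for the conformal factor is
\begin{equation}\label{eq:euc}
(-\Delta)^su=c_{n,s}\,u^p\quad\text{in}\quad\R^n\setminus\{0\}.
\end{equation}
The constant is the one for which $|x|^{-a}$ solves \eqref{eq:euc}. A \emph{solution} is a positive function $u\in\mathcal C^\infty(\R^n\setminus\{0\})$ that satisfies \eqref{eq:euc}. As usual we assume $\int u\,(1+|x|)^{-n-2s}dx<\infty$, so that the left side is defined. A solution is \emph{singular} if it has no continuous extension to the origin. A \emph{Delaunay solution of necksize $\varepsilon>0$} is a solution
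\[
u_\varepsilon(x)=|x|^{-a}v_\varepsilon(-\ln|x|),\qquad v_\varepsilon\ \text{even and periodic},\qquad v_\varepsilon(0)=\min v_\varepsilon=\varepsilon ,
\]
and $u_\varepsilon^{2/a}|dx|^2$ is the corresponding \emph{Delaunay metric}. The constant $v_1\equiv1$ is allowed. Nonconstant periodic profiles were first constructed by DelaTorre, del Pino, Gonz\'alez and Wei \cite{DPGW}.

We prove the main theorem of Andrade, DelaTorre, do \'O, Ratzkin and Wei \cite[Theorem~1]{ADORW}, with an explicit value of $\delta$.

\begin{theorem}\label{thm:main}
Let $n\geqslant3$, let $\delta=\big(100\,n^2\ln(4n)\big)^{-1}$ and let $s\in(1-\delta,1)$. If $u$ is a singular solution to \eqref{eq:euc}, then
\[
u(x)=R^{-a}u_\varepsilon(x/R)
\]
for some $R>0$ and some Delaunay solution $u_\varepsilon$ of necksize $\varepsilon\in(0,1]$. Two Delaunay solutions with the same necksize are equal.
\end{theorem}

A complete metric has a singular conformal factor, so the theorem has the following geometric form.

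\begin{corollary}
For these $n$ and $s$, a complete metric on a twice-punctured sphere that is conformal to the round metric and has constant positive $Q_s$-curvature is a Delaunay metric, up to scaling and a M\"obius transformation.
\end{corollary}

Two proofs were known. The proof in \cite{ADORW} shows that a radial profile is determined by its value and derivative at one point, and then reflects about critical points. The uniqueness statement is obtained by contradiction along a sequence $s_k\nearrow1$. This takes asymptotics for the kernel of a singular integral operator, $\mathcal C^{1,\alpha}$ estimates uniform in $s$, and a case analysis of the limit ODE and its Jacobi fields. Jin, Liao and Xiong \cite{JLX2} then proved the classification for every $s\in(0,1)$. Their method, set out for $s=\frac12$ in \cite{JLX1}, combines a spectral theory for the Caffarelli--Silvestre extension with local rigidity of the Hamiltonian, bifurcation and continuation in the energy. Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang \cite{ADKRWY} reach all $s\in(0,\frac n2)$, relying on \cite{JLX2} in our range. These results are stronger than Theorem~\ref{thm:main}. Our contribution is a simpler proof of that theorem.

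The proof has two ingredients. In \S~\ref{sec:reduction} we write \eqref{eq:euc} as a convolution equation whose kernel is $e^{-a|t|}$ plus a small remainder that decays like $e^{-(a+2)|t|}$. The leading term gives an explicit upper bound for the solutions (\S~\ref{sec:apriori}). It also gives a second order ODE for the main part of the difference of two solutions. In \S~\ref{sec:cauchy} an energy inequality shows that this ODE allows growth only at a rate below $a+1$. The remainder decays faster than that and can be absorbed, which gives uniqueness for the Cauchy data. The reflection argument in \S~\ref{sec:global} finishes the proof. The only result on singular solutions that we quote is Theorem~\ref{thm:CJSX}, which is also the starting point of \cite{ADORW} and \cite{JLX1}.

\begin{remark}
Several ideas are borrowed. The scheme of Cauchy uniqueness followed by reflection, and the use of an exponentially weighted supremum norm, come from \cite{ADORW}. The scheme goes back to Frank and K\"onig \cite{FK} and van den Berg \cite{vdB}, and Feng, Yang and Zhou \cite{FYZ} use a related weighted comparison for a Hartree system. The convolution equation is that of Jin and Xiong \cite{JX}. Separating the leading exponential of its kernel, with weights between $a$ and $a+2$, is a step in the Hamiltonian argument of \cite[Section~3]{ADKRWY} for other parameters. Absorbing fast modes across a spectral gap is the classical Lyapunov--Perron device. Proposition~\ref{prop:bound} is a variant of the bounds in \cite[\S~3.2]{ADORW} and \cite[(2.4)]{ADKRWY}. What we add is Lemma~\ref{lem:linear}. It holds for every potential between $0$ and $n^2$, so the limit equation never has to be analyzed.
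\end{remark}

\section{Qualitative properties of singular solutions}\label{sec:reduction}

In this section we reduce \eqref{eq:euc} to a convolution equation on the line. Any $s\in(0,1)$ is allowed here.

\subsection{Rotational symmetry}
The following result is due to Caffarelli, Jin, Sire and Xiong. They state it for the extension of $u$, with $c_{n,s}$ scaled to one.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{CJSX}}]\label{thm:CJSX}
A singular solution $u$ to \eqref{eq:euc} is radial, and there is $C>0$ such that $C^{-1}|x|^{-a}\leqslant u(x)\leqslant C|x|^{-a}$ near the origin.
\end{theorem}

A singular solution can therefore be written as $u(x)=|x|^{-a}v(-\ln|x|)$. We call $v$ its \emph{profile}. The Kelvin transform $|x|^{-2a}u(x/|x|^2)=|x|^{-a}v(\ln|x|)$ is again a solution. Whether it is singular or not, it is $O(|x|^{-a})$ near the origin. Hence
\begin{equation}\label{eq:ends}
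\sup_{\R}v<\infty\qquad\text{and}\qquad\liminf_{t\to+\infty}v(t)>0 .
\end{equation}

\subsection{The equation on the cylinder}
Let $(x)_k=x(x+1)\cdots(x+k-1)$. For $k\geqslant0$ set
\[
E_k(t)=\frac{e^{-(a+2k)|t|}}{2a},\qquad \beta_k=\frac{(a)_k\,(1-s)_k}{(n/2)_k\,k!}>0 .
\]
Note that $\beta_0=1$, and that for bounded continuous $f$,
\begin{equation}\label{eq:green}
(E_k*f)''=(a+2k)^2\Big(E_k*f-f\int_\R E_k\Big).
\end{equation}
In particular, $(E_0*f)''=a^2E_0*f-f$.

\begin{lemma}\label{lem:conv}
There is a constant $\gamma=\gamma(n,s)>0$ such that the profile of every singular solution satisfies
\begin{equation}\label{eq:cyl}
v=G*v^p\quad\text{in}\quad\R,\qquad\text{where}\quad G=\gamma\sum_{k\geqslant0}\beta_kE_k\quad\text{and}\quad\int_\R G=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d\,|x|^{-2a}$ be the fundamental solution of $(-\Delta)^s$, and put $\widetilde u=d\,c_{n,s}\,|\cdot|^{-2a}*u^p$. By \eqref{eq:ends} we have $u^p\leqslant C|x|^{-b}$, where $2s<b<n$. So the integral converges, and $\widetilde u\leqslant C|x|^{-a}$ by scaling. Away from the origin, $\widetilde u$ is smooth and $(-\Delta)^s\widetilde u=c_{n,s}u^p$.

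For $\sigma>0$, each of the functions $\pm(u-\widetilde u)-\sigma|x|^{-2a}$ is $s$-harmonic in $\R^n\setminus\{0\}$, tends to $-\infty$ at the origin and tends to $0$ at infinity. It is nonpositive, since its fractional Laplacian would be positive at a positive maximum. Letting $\sigma\searrow0$ gives $u=\widetilde u$.

Next we recall the classical expansion
\[
\frac1{|\Ss^{n-1}|}\int_{\Ss^{n-1}}|x-\theta|^{-2a}\,d\theta=\sum_{k\geqslant0}\beta_k|x|^{2k}\qquad\text{for}\quad|x|<1 .
\]
Indeed, $|x-\theta|^2=(1-|x|e^{i\alpha})(1-|x|e^{-i\alpha})$, where $\alpha$ is the angle between $x$ and $\theta$. Thus the left side is an even power series in $|x|$ that converges for $|x|<1$. To find its coefficients, apply $\Delta^k$ at $x=0$ and use
\[
\Delta^k|x|^{-2a}=4^k(a)_k(1-s)_k\,|x|^{-2a-2k}\qquad\text{and}\qquad\Delta^k|x|^{2k}=4^k(n/2)_k\,k! .
\]
By scaling, if $|x|=e^{-t}$ and $\tau\neq t$, then the mean of $|x-y|^{-2a}$ over the sphere $|y|=e^{-\tau}$ is
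\[
2a\,e^{a(t+\tau)}\sum_{k\geqslant0}\beta_kE_k(t-\tau).
\]
Since $a+b=n$, the identity $u=\widetilde u$ in polar coordinates reads $v=G*v^p$, with $\gamma=2a\,d\,c_{n,s}|\Ss^{n-1}|$. The solution $u=|x|^{-a}$ gives $\int G=1$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

From now on, $n$ and $s$ are as in Theorem~\ref{thm:main}. We will use the elementary bounds
\begin{equation}\label{eq:elem}
a>\frac12,\qquad \frac na<6,\qquad \frac n2<b<\frac{5n}6,\qquad p-1<4 .
\end{equation}
We first show that the terms of $G$ with $k\geqslant1$ are small.

\begin{lemma}\label{lem:eta}
The number $\eta:=\sum_{k\geqslant1}\beta_k$ satisfies $70\,n^2\eta<1$.
\end{lemma}

\begin{proof}
Gauss's summation formula \cite[(15.4.20)]{NIST} gives
\[
1+\eta={}_2F_1\big(a,1-s;\tfrac n2;1\big)=\frac{\Gamma(\frac n2)}{\Gamma(\frac n2+s-1)}\cdot\frac{\Gamma(2s-1)}{\Gamma(s)} .
\]
This tends to $1$ as $s\nearrow1$, which is enough for some $\delta>0$. For the stated $\delta$, recall that $\psi=(\ln\Gamma)'$ is increasing, with $\psi(x)<\ln x$ and $\psi(\frac12)>-\ln8$. Since $2s-1>\frac12$, the mean value theorem yields
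\[
\ln(1+\eta)\leqslant(1-s)\big(\psi(\tfrac n2)-\psi(\tfrac12)\big)<(1-s)\ln(4n)<\frac1{100\,n^2},
\]
and the claim follows.
\end{proof}

Let $\mathcal A$ be the set of bounded, positive $\mathcal C^1$ solutions to \eqref{eq:cyl}. It contains the profile of every singular solution, and it is invariant under translations and reflections of $\R$.

\begin{proposition}\label{prop:bound}
Every $v\in\mathcal A$ satisfies $\gamma p\,v^{p-1}\leqslant n^2$.
\end{proposition}

\begin{proof}
Let $z=\gamma E_0*v^p$. Since $0<E_k\leqslant E_0$, we have $z\leqslant v\leqslant(1+\eta)z$. The triangle inequality in the exponent of $E_0$ gives $z(t-\tau)\geqslant e^{-a|\tau|}z(t)$. Therefore
\[
z(t)\geqslant\gamma\int_\R E_0(\tau)\,z(t-\tau)^p\,d\tau\geqslant\frac{\gamma\,z(t)^p}{2a}\int_\R e^{-(a+b)|\tau|}\,d\tau=\frac{\gamma\,z(t)^p}{an} .
\]
So $\gamma z^{p-1}\leqslant an$. By \eqref{eq:elem} and Lemma~\ref{lem:eta},
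\[
\gamma p\,v^{p-1}\leqslant bn\,(1+\eta)^{p-1}\leqslant\tfrac56\,n^2(1+\eta)^4\leqslant n^2 .\qedhere
\]
\end{proof}

\section{The proof of classification}

We first prove that an element of $\mathcal A$ is determined by its Cauchy data, and then apply this to reflections.

\subsection{Cauchy uniqueness}\label{sec:cauchy}
The main step is a linear statement.

\begin{lemma}\label{lem:linear}
Let $q$ be continuous with $0\leqslant q\leqslant n^2$, and let $w$ be a bounded, continuous solution to
\[
w=\sum_{k\geqslant0}\beta_k\,E_k*(qw)\quad\text{in}\quad\R .
\]
Then $w\in\mathcal C^1(\R)$. If $w(0)=w'(0)=0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Set $\mu=a+1$ and $N=\sup_{t\in\R}e^{-\mu|t|}|w(t)|<\infty$. Write $w=y+r$, where
\[
y=E_0*(qw)\qquad\text{and}\qquad r=\sum_{k\geqslant1}\beta_k\,E_k*(qw).
\]

\noindent{\it Step 1: The remainder is small.}
We have $|(qw)(t-\tau)|\leqslant n^2Ne^{\mu|t|}e^{\mu|\tau|}$. For $k\geqslant1$,
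\[
\int_\R E_k(\tau)e^{\mu|\tau|}\,d\tau=\frac1{a(2k-1)}\leqslant\frac6n\qquad\text{and}\qquad\int_\R|E_k'(\tau)|e^{\mu|\tau|}\,d\tau=\frac{a+2k}{a(2k-1)}\leqslant5
\]
by \eqref{eq:elem}. Hence the series for $r$ converges in $\mathcal C^1_{\rm loc}(\R)$, and
\begin{equation}\label{eq:r}
|r(t)|\leqslant6n\,\eta N\,e^{\mu|t|},\qquad|r'(t)|\leqslant5n^2\eta N\,e^{\mu|t|} .
\end{equation}
By \eqref{eq:green}, $y$ is of class $\mathcal C^2$ and $y''=(a^2-q)y-qr$. In particular $w\in\mathcal C^1(\R)$.

\smallskip
\noindent{\it Step 2: The main part grows at a rate below $\mu$.}
Let $\rho=\big((y')^2+b^2y^2\big)^{1/2}$, which is locally Lipschitz. Then
\[
\tfrac12(\rho^2)'=(a^2+b^2-q)\,yy'-q\,ry' .
\]
Since $0\leqslant q\leqslant(a+b)^2\leqslant2(a^2+b^2)$, we have $|a^2+b^2-q|\leqslant a^2+b^2$. Moreover $2b|yy'|\leqslant\rho^2$ and $|y'|\leqslant\rho$. Thus, almost everywhere,
\begin{equation}\label{eq:energy}
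|\rho'|\leqslant\lambda\rho+n^2|r|,\qquad\text{where}\quad\lambda=\frac{a^2+b^2}{2b}=a+\frac{4s^2}{n+2s}\leqslant\mu-\frac15 .
\end{equation}

\smallskip
\noindent{\it Step 3: Absorption.}
If $w(0)=w'(0)=0$, then $y(0)=-r(0)$ and $y'(0)=-r'(0)$. By \eqref{eq:r} and \eqref{eq:elem},
\[
\rho(0)\leqslant|r'(0)|+b\,|r(0)|\leqslant10n^2\eta N .
\]
Applying Gronwall's inequality to \eqref{eq:energy} on each half-line, we get
\[
\rho(t)\leqslant10n^2\eta N\,e^{\lambda|t|}+6n^3\eta N\int_0^{|t|}e^{\lambda(|t|-\tau)+\mu\tau}\,d\tau\leqslant(10n^2+30n^3)\,\eta N\,e^{\mu|t|} .
\]
Finally $|w|\leqslant\rho/b+|r|\leqslant2\rho/n+|r|$, so
\[
N\leqslant(60n^2+26n)\,\eta N\leqslant70n^2\eta\,N .
\]
Lemma~\ref{lem:eta} forces $N=0$.
\end{proof}

\begin{proposition}\label{prop:cauchy}
If $v,\overline v\in\mathcal A$ have the same value and the same derivative at one point, then $v\equiv\overline v$.
\end{proposition}

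\begin{proof}
Translate the point to the origin and let $w=v-\overline v$. Then $\gamma(v^p-\overline v^{\,p})=qw$, where
\[
q=\gamma p\int_0^1\big(\theta v+(1-\theta)\overline v\big)^{p-1}\,d\theta .
\]
Proposition~\ref{prop:bound} gives $0\leqslant q\leqslant n^2$, so Lemma~\ref{lem:linear} applies to $w$.
\end{proof}

\subsection{Global classification}\label{sec:global}
It remains to find two critical points. The first part of the next lemma is known, see \cite[Theorem~1.1]{CDR}, and both parts appear in \cite[\S~4.3]{ADORW}. The series for $G$ gives a quick proof.

\begin{lemma}\label{lem:liouville}
Let $v\in\mathcal A$.
\begin{itemize}
\item[{\rm(i)}] If $v-1$ does not change sign, then $v\equiv1$.
\item[{\rm(ii)}] If $v$ has a positive limit at $+\infty$, then the limit is $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Phi=\gamma\sum_{k\geqslant0}(a+2k)^{-2}\beta_k\,E_k*v^p$ is bounded. By \eqref{eq:green} and \eqref{eq:cyl},
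\[
\Phi''=G*v^p-v^p=v-v^p ,
\]
where the differentiated series converges uniformly. In (i), $\Phi$ is convex or concave on $\R$, hence constant, so $v=v^p$. In (ii), $\Phi''$ has a limit at $+\infty$, which must vanish because $\Phi$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in\mathcal A$ be the profile of $u$.

\smallskip
\noindent{\it Step 1: Symmetry.}
If $v'(t_0)=0$, then $v$ and $v(2t_0-\cdot)$ have the same Cauchy data at $t_0$. By Proposition~\ref{prop:cauchy}, $v$ is even about $t_0$.

\smallskip
\noindent{\it Step 2: Periodicity.}
Suppose that $v$ has at most one critical point. Then either $v$ is monotone on $\R$, or it is even about some $t_0$ and monotone on $[t_0,\infty)$. In both cases $v(t)\to1$ as $t\to+\infty$, by \eqref{eq:ends} and Lemma~\ref{lem:liouville}(ii), and so $v-1$ does not change sign. Lemma~\ref{lem:liouville}(i) gives $v\equiv1$, a contradiction. Thus $v$ has two critical points $t_1<t_2$. It is even about both, so it has period $2(t_2-t_1)$.

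\smallskip
\noindent{\it Step 3: The necksize.}
Being periodic, $v$ attains its minimum $\varepsilon>0$ at some $t_0$. From \eqref{eq:cyl} we get $\varepsilon\geqslant\varepsilon^p$, so $\varepsilon\leqslant1$. The function $v_\varepsilon=v(\cdot+t_0)$ is even and periodic, and it has its minimum at the origin. It is the profile of the solution $u_\varepsilon(x)=R^au(Rx)$, where $R=e^{-t_0}$. Hence $u_\varepsilon$ is a Delaunay solution and $u(x)=R^{-a}u_\varepsilon(x/R)$.

Finally, every Delaunay solution is singular. If its necksize is $\varepsilon$, then its profile lies in $\mathcal A$ and has Cauchy data $(\varepsilon,0)$ at the origin. By Proposition~\ref{prop:cauchy} there is at most one such profile.
\end{proof}

\begin{remark}
If $v_\varepsilon$ is nonconstant with least period $T$, then Step~1 shows that its critical points all lie in $\frac T2\mathbf Z$. So $v_\varepsilon$ is strictly increasing on $[0,\frac T2]$. As in \cite{ADORW}, we do not determine which necksizes occur. All of them do, by \cite{JLX2}.
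\end{remark}

\section{Extensions and limitations}

Lemma~\ref{lem:linear} also gives the radial part of the nondegeneracy theorem \cite[Theorem~3]{ADORW}, in its integral form. Let $v$ be a Delaunay profile with period $T$, and let $X$ be the space of complex-valued $w\in L^2(\R)$ with $w=G*(pv^{p-1}w)$. Since $G\in L^2(\R)$, these functions are bounded and continuous, so $\dim X\leqslant2$ by Proposition~\ref{prop:bound} and Lemma~\ref{lem:linear}. Translation by $T$ is an isometry of $X$. An eigenvector would have $T$-periodic modulus, which is impossible in $L^2(\R)$. Hence $X=\{0\}$.

We have not optimized $\delta$. The argument needs $\eta$ to be small, and $\eta$ is infinite for $s\leqslant\frac12$. It therefore does not recover the full range $s\in(0,1)$ of \cite{JLX2}.

\end{document}
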